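\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{nota*}{Notation}
\newtheorem*{conv}{Conventions}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\eu}{\chi_{\mathrm{top}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\title[Compactifications into del Pezzo fibrations]{On compactifications of affine homology 3-cells into del Pezzo fibrations}
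\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study affine homology $3$-cells in smooth del Pezzo fibrations whose boundary contains a fiber. We prove that every such cell is the affine space $\A^3$, and that the possible degrees of the fibration are exactly $5$, $6$, $8$ and $9$. The first assertion was known in degrees $8$ and $9$. For quadric fibrations we prove it in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

All varieties in this paper are complex. An \emph{affine homology $n$-cell} is a smooth affine $n$-fold $U$ with $H_i(U,\Z)=0$ for all $i>0$.

Hirzebruch \cite{Hir54} asked for the smooth compactifications of $\A^n$ with second Betti number $B_2=1$. The projective ones are classified for $n=3$, and Furushima \cite{Fur00} observed that $\A^3$ is the only affine homology $3$-cell in a smooth Fano $3$-fold with $B_2=1$. Fano $3$-folds with $B_2=2$ were studied by Kishimoto \cite{Kis} and Nagaoka \cite{Nag20}, and some of them contain other homology cells. For fibrations over curves, Nagaoka raised the following question.

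\begin{prob}[{\cite[Problem 1.1 (1)]{Nag19}}]\label{prob}
Let $X$ be a smooth projective $n$-fold with an extremal contraction $f\colon X\to C$ of relative Picard number one onto a curve. Is every open affine homology $n$-cell $U\subset X$ isomorphic to $\A^n$?
\end{prob}

There are counterexamples for $n=2$ and $n=3$ (see \cite{Nag19}), so one imposes a condition on the boundary.

\begin{defi}[\cite{Nag19}]
Suppose that $X\setminus U$ contains a fiber $D_f$ of $f$, and let $D_h$ be the union of its remaining components. Then $(X,D_h,D_f)$ is called a \emph{compactification of $U$ compatible with $f$}.
\end{defi}

For $n=3$ the morphism $f$ is a del Pezzo fibration. The main theorem of \cite{Nag19} answers Problem \ref{prob} affirmatively for compatible compactifications of degree $8$, and degree $9$ is also treated there. The remaining degrees $1,\dots,6$ were deferred to a sequel, and to our knowledge they have stayed open. Later work has concerned constructions. Building on \cite{DK,DKP}, Dubouloz, Kishimoto and Nagaoka \cite{DKN} obtained compatible compactifications of $\A^3$ in every degree other than $7$, allowing $\Q$-factorial terminal singularities.

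Our main theorem settles Problem \ref{prob} for all compatible compactifications in dimension three.

\begin{thm}\label{thm:main}
Let $f\colon X\to C$ be a del Pezzo fibration of degree $d$, with $X$ smooth. Let $D_f$ be a fiber and $D_h$ a reduced effective divisor not containing $D_f$. For $U=X\setminus(D_h\cup D_f)$, the following conditions are equivalent.
\begin{enumerate}
\item[\textup{(1)}] $U$ is an affine homology $3$-cell.
\item[\textup{(2)}] $C\cong\P^1$, $d\in\{5,6,8,9\}$ and $U\cong\A^3$.
\end{enumerate}
\end{thm}

All four degrees occur. In particular, the compactifications of degree at most four in \cite{DKN} are necessarily singular. Smoothness cannot be weakened in the theorem: Example \ref{ex:KR} is a factorial terminal del Pezzo fibration for which $U$ is contractible but is not $\A^3$.

Our second theorem removes the restriction on the dimension from the theorem of \cite{Nag19}.

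\begin{thm}\label{thm:quad}
Let $(X,D_h,D_f)$ be a compactification of an affine homology $n$-cell $U$ compatible with a quadric fibration $f\colon X\to C$, where $n\ge3$. Then $C\cong\P^1$ and $U\cong\A^n$.
\end{thm}

We do not settle Problem \ref{prob} for other compatible compactifications of dimension $n\geq4$. Also, although the proofs produce coordinates on $U$, we do not factor the resulting map to $\P^3$ into elementary links, as \cite{Nag19} does for $d=8,9$.

As in \cite{Nag19}, we use an elementary link centered along a section, and the homology of affine modifications \cite{KZ}. In degree six the link is due to Fukuoka \cite{Fuk}, and it is used in \cite{DKN} to construct examples. Our additional tool is the Leray spectral sequence of the genus one fibration on $D_h$, with coefficients in every prime field. It restricts the degenerate fibers so strongly that no classification of the singular fibers of $f$ is needed.

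The paper is arranged as follows.

In \S\ref{sec:link} we construct the links, and in \S\ref{sec:top} we study the topology of the boundary.

In \S\ref{sec:quad} we prove Theorem \ref{thm:quad}.

In \S\ref{sec:low} we exclude $d\le4$ by comparing two estimates for $h^{1,2}(X)$.

In \S\ref{sec:sing} and \S\ref{sec:smooth} we treat $d=5,6$, according as a general fiber of $D_h$ is singular or smooth. This completes the proof of Theorem \ref{thm:main}.

In \S\ref{sec:ex} we give examples.

\begin{nota*}
When $C=\P^1$ we place $D_f$ over $\infty$ and let $t$ be a coordinate on $\A^1=\P^1\setminus\{\infty\}$.
\begin{itemize}
\item $Z_t$, $Z^\circ$: the fiber at $t$, and the part over $\A^1$, of a scheme $Z$ over $\P^1$.
\item $F$: the class of a fiber of $f$.
\item $\sim_{\P^1}$: linear equivalence modulo fibers.
\item $E_\psi$: the exceptional divisor of a blow-up $\psi$.
\item $q(Z)$: the irregularity of a resolution of a projective surface $Z$.
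\item $\eu$: the topological Euler number.
\item $\Lambda$: a prime field $\Q$ or $\F_\ell$.
\end{itemize}
\end{nota*}

\begin{conv}
By a \emph{del Pezzo fibration} we mean $f$ as in Problem \ref{prob} with $n=3$; its degree is $K_S^2$ for a general fiber $S$. By a \emph{quadric fibration} we mean $f$ as in Problem \ref{prob}, with $n\geq3$, such that $X$ is a divisor of relative degree two in a $\P^n$-bundle over $C$. Lines and conics in fibers of degree $d\le6$ are taken with respect to $-K_X$.
\end{conv}

\section{Elementary links}\label{sec:link}

Let $f\colon X\to\P^1$ be a del Pezzo fibration of degree $d$. We use the following standard facts.
\begin{itemize}
\item All fibers are integral and $d\ne7$. For $d=9$, $f$ is a $\P^2$-bundle, and for $d=8$ it is a quadric fibration \cite[Theorem 3.5]{Mor}. Moreover $f$ has a section \cite{GHS}.
\item Let $d\le6$. Every fiber satisfies $H^1(X_t,\omega_{X_t}^{\otimes j})=0$ for all $j$, and $q(X_t)\le1$. If $d\geq3$, then $-K_X$ is $f$-very ample \cite{Fuj,HW,Rei}.
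\end{itemize}
For $d\le6$, every fiber contains a limit of lines, that is, a curve of degree one. Hence $\Pic X=\Z K_X\oplus\Z F$.

The next lemma is \cite[Proposition 2.1]{Fuk} when $d=6$. The same two-ray game works for $d=5$.

\begin{lem}\label{lem:link}
Let $d\in\{5,6\}$, and let $\vp\colon\wt X\to X$ be the blow-up along a section $\sigma$, with exceptional divisor $E$. There is a diagram over $\P^1$
\[
X\xleftarrow{\ \vp\ }\wt X\overset{\chi}{\dashrightarrow}X^+\xrightarrow{\ \psi\ }Y
\]
of smooth $3$-folds with the following properties, where $E^+=\chi_*E$.
\begin{enumerate}
\item[\textup{(1)}] Only finitely many lines in fibers meet $\sigma$, and $\chi$ is the flop of their strict transforms (the identity if there are none). The flopped curves lie in $E^+$.
\item[\textup{(2)}] $\psi$ is the blow-up of a smooth irreducible curve $T$ of degree $m$ over $\P^1$. On a general fiber it contracts the strict transforms of the $m$ conics meeting $\sigma$. If $d=5$, then $m=5$ and $Y$ is a $\P^2$-bundle. If $d=6$, then $m=3$ and $Y$ is a quadric fibration.
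\item[\textup{(3)}] A general fiber of $G=\psi(E^+)$ is a smooth conic, and $E^+=\psi^*G-E_\psi$.
\end{enumerate}
In particular, $X$ is rational.
\end{lem}

\begin{proof}
The section meets each fiber at a smooth point. Since $-K_X$ is $f$-very ample, $-K_{\wt X}$ is relatively free and big. Its trivial curves are the strict transforms of the lines meeting $\sigma$.

Each fiber contains finitely many such lines, since they lie in a tangent plane. A general fiber contains none. Indeed, a point on it lies on at most two lines, and their sum would be a monodromy invariant class of degree $1$ or $2$, whereas the invariant classes are multiples of the canonical class. So the flop $\chi$ exists and $X^+$ is smooth \cite{Kol}. The divisor $E$ is positive on the flopping curves, so $E^+$ is negative on the flopped ones. This proves (1).

Let $\psi$ be the contraction of the remaining extremal ray of $X^+$ over $\P^1$, which is $K$-negative. It is not small \cite{Mor}, and the fibers of $X^+$ are irreducible. Hence it induces an extremal contraction of the generic fiber, which is a del Pezzo surface of Picard number two.

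One extremal contraction of this surface contracts $E$. The other contracts the strict transforms of the $m$ conics through $\sigma$, which are disjoint $(-1)$-curves. The first is not induced by $\psi$: this is clear if $\chi$ is the identity, and otherwise $-E^+$ would be relatively ample. Now (2) follows from \cite[Theorems 3.3 and 3.5]{Mor}, since $d-1+m$ is $9$ or $8$. Each contracted conic meets $E$ transversally once, which gives (3).
\end{proof}

\section{Topological invariants of the boundary}\label{sec:top}

From here to the end of \S\ref{sec:smooth}, $(X,D_h,D_f)$ is a compactification of an affine homology $n$-cell $U$, compatible with a del Pezzo fibration or a quadric fibration $f$. Put $D=D_h\cup D_f$. The first lemma is essentially in \cite[\S\S3--4]{Nag19}.

\begin{lem}\label{lem:basic}
The restriction $H^i(X)\to H^i(D)$ is bijective for $i<2n$, with any coefficients. We have $C\cong\P^1$, the divisor $D_h$ is prime, and $H^2(X,\Z)=\Pic X=\Z D_h\oplus\Z D_f$.
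\end{lem}

\begin{proof}
The first claim holds because $H^i_c(U)=0$ for $i<2n$. Likewise $H_i(D,\Z)\cong H_i(X,\Z)$ for $i<2n$. By Poincar\'e duality, the case $i=2n-1$ gives $H^1(X,\Z)=0$, so $C\cong\P^1$. The case $i=2n-2$ shows that the components of $D$ form a basis of $H^2(X,\Z)$. The Picard number is two, and the rest follows.
\end{proof}

Thus $D_h$ is a relative hyperplane section if $f$ is a $\P^2$-bundle or a quadric fibration. In the first case $U\cong\A^3$ at once.

We will apply the next lemma to two different surfaces.

\begin{lem}\label{lem:leray}
Let $h\colon Z\to\A^1$ be a dominant morphism from an integral surface, and put $\mc R^i=R^ih_!\Lambda$. Assume that
\begin{equation}\label{eq:edge}
H^i_c(\A^1,\mc R^0)\to H^i_c(Z,\Lambda)\quad\text{is bijective for }i=1,2.
\end{equation}
Let $b_t=\dim H^1_c(Z_t,\Lambda)$, let $b$ be its general value, and let $r$ be the dimension of the monodromy coinvariants of $\mc R^1$.
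\begin{enumerate}
\item[\textup{(1)}] $\mc R^1$ has no nonzero section with finite support. We have $b_t\le b$ for all $t$, and $\sum_{t\in\A^1}(b-b_t)=b-r$.
\item[\textup{(2)}] If $r=0$ and a general fiber is irreducible, then every nonempty fiber is irreducible, and its multiplicity is nonzero in $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:edge} and the Leray spectral sequence, $H^0_c(\mc R^1)=H^1_c(\mc R^1)=0$, and $H^0_c(\mc R^2)$ injects into $H^2_c(\mc R^1)$. The last space has dimension $r$. The Euler characteristic of $\mc R^1$ is $b-\sum(b-b_t)$, so we get (1).

In (2) we have $H^0_c(\mc R^2)=0$. The trace map $\mc R^2\to\Lambda$ is generically bijective, so it is injective. On a stalk it sends the class of each component of the fiber to its multiplicity. This gives (2).
\end{proof}

For the rest of this section let $n=3$ and $d\le6$, so that $D_h\sim_{\P^1}-K_X$. Write $\Gamma_t=D_h|_{X_t}$, and let $\Gamma\subset S$ be a general such pair. The curve $\Gamma$ is reduced and connected, with trivial dualizing sheaf. Monodromy permutes its $k$ components transitively, so $k$ divides $d$. Hence $\Gamma$ is one of the following:
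\begin{itemize}
\item a smooth curve of genus one, or an irreducible nodal or cuspidal curve;
\item a cycle of $k\ge2$ smooth rational curves;
\item two tangent, or three concurrent, smooth rational curves.
\end{itemize}
Let $B\to\P^1$ be the covering of degree $k$ in the Stein factorization of the normalization of $D_h$.

\begin{lem}\label{lem:bdry}
The morphism $D_h^\circ\to\A^1$ satisfies \eqref{eq:edge} for $\Lambda=\Q$, and for every $\Lambda$ if $d\geq5$.
\end{lem}

\begin{proof}
If $d\ge5$, then $X$ is rational, so $H^3(X,\Z)$ is torsion-free \cite{ArM}. Thus in all the stated cases $K_X$ and $F$ form a basis of $H^2(X,\Lambda)$.

The fiber $D_f$ is simply connected, because it is reduced, $X$ is smooth and nearby fibers are simply connected. It also contains a curve of degree one. Hence $H^1(X,D_f;\Lambda)=0$, and $H^2(X,D_f;\Lambda)$ is the isomorphic image of $H^2(\P^1,\infty;\Lambda)$. By Lemma \ref{lem:basic}, these groups equal $H^i(D,D_f;\Lambda)=H^i_c(D_h^\circ,\Lambda)$ for $i=1,2$.
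\end{proof}

\begin{lem}\label{lem:sub}
Every proper closed subscheme $\Gamma'\subsetneq\Gamma_t$ has $H^1(\mc O_{\Gamma'})=0$. Consequently $b_1(\Gamma_t)=0$ if $\Gamma_t$ is non-reduced, and $\Gamma_t$ is smooth if $b_1(\Gamma_t)=2$.
\end{lem}

\begin{proof}
We have $\omega_{\Gamma_t}\cong\mc O_{\Gamma_t}$ and $H^0(\mc O_{\Gamma_t})=\C$. By duality, $H^1(\mc O_{\Gamma'})^\vee$ is the space of constants annihilated by the ideal of $\Gamma'$, which is zero. The consequences follow from the standard description of $H^1(\Z)$ and $H^1(\mc O)$ of a reduced projective curve in terms of its normalization.
\end{proof}

\begin{prop}\label{prop:cycle}
If $\Gamma$ is a cycle with $k\ge2$, then $B\cong\P^1$ and $d\le4$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:leray} to $D_h^\circ$, with $b=1$. Over a branch point $t\in\A^1$ of $B$, the curve $\Gamma_t$ is non-reduced, so $b_t=0$. Taking $\Lambda=\Q$, we see that there is at most one such point. Hence $B$ is rational.

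If $d\ge5$, take $\Lambda=\F_2$. Then $r=1$, so there is no such point. This is impossible, since $B$ is irreducible and $k\ge2$.
\end{proof}

\section{Proof of Theorem \ref{thm:quad}}\label{sec:quad}

Let $f$ be a quadric fibration. By Lemma \ref{lem:basic}, $U$ is a hypersurface $\{P(t;x_1,\dots,x_n)=0\}$ in $\A^1\times\A^n$, with $P$ of degree two in $x$. Theorem \ref{thm:quad} follows from the next statement.

\begin{prop}\label{prop:quad}
After an affine change of $t$, a $\C[t]$-affine change of $x$ and a scaling, $P$ has one of the forms
\[
\textup{(A)}\ \ x_n-P'(t;x_1,\dots,x_{n-1}),\qquad
\textup{(B)}\ \ x_1^2+\dots+x_n^2-t,
\]
where $P'$ has degree at most two in $x$.
\end{prop}

We will use that a quadratic form over $\C[t]$ with unit discriminant is a sum of hyperbolic planes and at most one square. Indeed, if its rank is at least two, it has a primitive isotropic vector: in rank two the discriminant is a square, and in higher rank Tsen's theorem applies. Every such vector lies in a hyperbolic direct summand.

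\begin{proof}
Let $\Delta(t)$ be the discriminant of the homogenization $\hat P$ of $P$, and $\delta(t)$ that of the quadratic part of $P$. Since $X$ is smooth, $\partial_t\hat P$ has no zero on the projectivized radical of any $\hat P(t)$. So every fiber has corank at most one, and $\Delta$ has only simple zeros.

Suppose $\delta=0$. Choosing a primitive vector in the radical of the quadratic part, we may write $P=c(t)x_n-P'$, with $P'$ independent of $x_n$. Then $c^2$ divides $\Delta$. So $c$ is a unit, and we have (A).

Suppose $\delta\ne0$. Off the zeros of $\Delta\delta$, the map $U\to\A^1$ is a fiber bundle whose fiber is homotopy equivalent to $S^{n-1}$. By the bound on the corank, each remaining fiber is one of the following:
\begin{itemize}
\item the cone $\sum_{i\le n}x_i^2=0$;
\item a paraboloid, isomorphic to $\A^{n-1}$;
\item the cylinder $\sum_{i<n}x_i^2=1$.
\end{itemize}
Their Euler numbers exceed that of $S^{n-1}$ by $(-1)^n$, $(-1)^n$ and $2(-1)^n$. As $\eu(U)=1$, there is exactly one such fiber, say $U_0$, and it is a cone or a paraboloid.

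If $U_0$ is a paraboloid, the Gysin sequence gives $H_{n-1}(U\setminus U_0,\Z)=0$, since $n\geq3$. But by the Wang sequence this group contains the monodromy coinvariants of $H_{n-1}(S^{n-1},\Z)$, which are $\Z$ or $\Z/2$. So $U_0$ is a cone. Then $\delta$ is a unit and $\Delta$ is a constant multiple of $t$. Completing squares gives (B).
\end{proof}

\section{Del Pezzo fibrations of degree at most four}\label{sec:low}

Computations like those in the next lemma are familiar; compare \cite{Tak}.

\begin{lem}\label{lem:lower}
For any del Pezzo fibration $f\colon X\to\P^1$ of degree $d=1,2,3,4$, we have $h^{1,2}(X)\ge22,11,6,3$ respectively.
\end{lem}

\begin{proof}
Put $\xi=-K_{X/\P^1}$ and $\mc V_1=f_*\mc O(\xi)=\bigoplus_{i=0}^d\mc O(a_i)$, with $a_0\ge\dots\ge a_d$. Let $\e=-\sum a_i$. We have $\xi^2F=d$, and Riemann--Roch gives $\xi^3=-2\e$.

By \cite[(4.1)--(4.4)]{Fuj}, $X$ is a relative complete intersection of type $(6)$, $(4)$, $(3)$ or $(2,2)$ in a bundle with fiber $\P(1,1,2,3)$, $\P(1,1,1,2)$, $\P^3$ or $\P^4$, respectively. Let $\mc V_w$ be the bundle of coordinates of weight $w$, and $\mc N$ the bundle of equations, which have weight $\kappa$. In the Grothendieck group,
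\[
\mc T:=T_X-f^*T_{\P^1}=\sum_wf^*\mc V_w^\vee(w\xi)-\mc O_X-f^*\mc N^\vee(\kappa\xi).
\]
From $c_1(\mc T)=\xi$ we get $\deg\mc N=\sum\deg\mc V_w$. Also $\mc N\cong\mc V_2^{\otimes3}\cong\mc V_3^{\otimes2}$ if $d=1$, and $\mc N\cong\mc V_2^{\otimes2}$ if $d=2$. Hence $\deg\mc N=-6\e,-2\e,-\e,-\e$ for $d=1,2,3,4$.

Write $j!\,\mathrm{ch}_j(\mc T)=A_j\xi^j+jB_j\e\,\xi^{j-1}F$. Newton's identity gives
\[
c_3(\mc T)=-\tfrac13(1-3A_2+2A_3)\e+(B_3-B_2)d\e .
\]
Since $6-2h^{1,2}(X)=\eu(X)=c_3(\mc T)+2(12-d)$, we obtain the following table.
\[
\begin{array}{c|rrrr|r|r}
d&A_2&A_3&B_2&B_3&c_3(\mc T)&h^{1,2}(X)\\ \hline
1&-21&-179&-22&-180&-60\e&30\e-8\\
2&-9&-53&-5&-27&-18\e&9\e-7\\
3&-5&-23&-2&-8&-8\e&4\e-6\\
4&-3&-11&-1&-3&-4\e&2\e-5
\end{array}
\]
As $h^{1,2}(X)\geq0$, it remains to exclude $\e=d-1$ for $d=2,3,4$. Assume this equality, and let $x_i\in H^0(\xi-a_iF)$ be the coordinates.

Let $d=2$. The branch divisor of $X\to\P(\mc V_1)$ lies in $|4\xi+2F|$, and its generic fiber is a smooth quartic. Its equation is not divisible by $x_0$, so $2+4a_1\ge0$. It contains a monomial $x_2^3x_i$, so $2+3a_2+a_0\ge0$. The first inequality gives $a_1\ge0$, hence $a_0+a_2\le-1$ and $a_2\le-1$. This contradicts the second.

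Let $d=3,4$. The divisors $\{x_0=0\}$ and $\{x_1=0\}$ on $X$ contain no fiber, so they are prime, and they are distinct. Whenever $\xi-aF$ is nef, its degree on their intersection gives $-2(d-1)-d(a_0+a_1+a)\ge0$. For $a\in\Z$ this means
\begin{equation}\label{eq:nef}
a_0+a_1+a\le-2 .
\end{equation}
Consider the section $\sigma=\{x_0=\dots=x_{d-1}=0\}$ of $\P(\mc V_1)$.

If $\sigma\not\subset X$, then $\xi-a_{d-1}F$ has finite base locus on $X$, so \eqref{eq:nef} holds with $a=a_{d-1}$. For $d=3$ this gives $a_3\ge0$, contrary to $\e=2$. For $d=4$ it gives $a_2+a_4\ge-1$. Then $a_2\ge0$, and so $a_2+a_4\le a_0+a_1+a_3\le-2$, a contradiction.

If $\sigma\subset X$, its conormal bundle in $X$ has degree $-a_d$, and it is a rank two quotient of $\bigoplus_{i<d}\mc O(a_i-a_d)$. Hence $a_d\ge a_{d-1}+a_{d-2}$. Apply \eqref{eq:nef} with $a=a_d$. For $d=3$ we get $a_2\ge0$, so $a_3\geq0$, again contrary to $\e=2$. For $d=4$ we get $a_2+a_3\ge-1$. So $a_2\ge0$ and $a_4\ge-1$, contrary to \eqref{eq:nef}.
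\end{proof}

\begin{lem}\label{lem:upper}
For $d=1,2,3,4$ we have $q(D_h)\le1,2,3,1$ respectively.
\end{lem}

\begin{proof}
If $\Gamma$ is smooth, then $q(D_h)\le1$. Otherwise $q(D_h)$ is the genus of $B$. By Proposition \ref{prop:cycle}, we need only consider tangent or concurrent components $\Gamma_1,\dots,\Gamma_k$. Then $(d,k)=(2,2),(3,3),(4,2)$, and for $i\ne j$ the number $\nu=\Gamma_i\cdot\Gamma_j-\Gamma_i^2$ equals $3,2,2$ respectively. The components span a nondegenerate subspace $N\subset H^2(S,\Q)$. Since $H^1(\Gamma,\Q)=0$, we have $H_2(S\setminus\Gamma,\Q)\cong N^\perp$, of dimension $6,4,4$ respectively.

Choose small discs around the atypical values of $U\to\A^1$, joined to a base point by disjoint paths. By excision, $H_3(U,S\setminus\Gamma;\Q)$ is a direct sum indexed by these values. As $U$ is acyclic, the boundary map identifies this group with $N^\perp$. If $\gamma$ is the local monodromy around one of the values, then $(\gamma-1)N^\perp$ lies in the corresponding summand. So at most $\dim N^\perp$ of these monodromies act nontrivially on $N^\perp$.

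We claim that $\gamma$ acts nontrivially on $N^\perp$ if $\gamma\Gamma_i=\Gamma_j$ with $i\ne j$. A line of $S$ not contained in $\Gamma$ meets exactly one component. By transitivity of monodromy, we can choose such a line $l$ meeting $\Gamma_i$. If $\gamma$ is trivial on $N^\perp$, then $\gamma l-l\in N$. Its intersection numbers with the components then show that $\gamma l-l=(\Gamma_i-\Gamma_j)/\nu$, of square $-2/\nu$. But an integral class orthogonal to $K_S$ has even square. This proves the claim.

Thus $B$ has at most $6,4,4$ branch points in $\A^1$, respectively. Hurwitz's formula bounds its genus by $2,3,1$.
\end{proof}

\begin{prop}\label{prop:low}
We have $d\geq5$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:basic}, $H^3(X,\Q)$ injects into $H^3(D,\Q)$. By \cite[Proposition 8.2.7]{Del}, it then injects into $H^3$ of the disjoint union of resolutions of $D_h$ and $D_f$. Hence $h^{1,2}(X)\le q(D_h)+q(D_f)\le q(D_h)+1$. For $d\le4$, this contradicts Lemmas \ref{lem:lower} and \ref{lem:upper}.
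\end{proof}

\section{The case of singular $\Gamma$}\label{sec:sing}

Let $d\in\{5,6\}$, and assume that $\Gamma$ is singular. By Proposition \ref{prop:cycle}, it has exactly one singular point. These points sweep out a section $\sigma$, along which $D_h$ has multiplicity $\mu\in\{2,3\}$.

Apply Lemma \ref{lem:link} to $\sigma$, and let $D^+\subset X^+$ be the strict transform of $D_h$. On $\wt X$, the strict transform of $D_h$ has degree $1-\mu<0$ on the flopping curves, so it contains them. The flopped curves lie in $E^+$. Therefore
\begin{equation}\label{eq:U}
U\cong(X^+)^\circ\setminus(D^+\cup E^+).
\end{equation}
The degree of $D^+$ on a curve contracted by $\psi$ is $2-\mu$.

If $\mu=3$, then $d=6$ and $D^+=E_\psi$. So $U\cong Y^\circ\setminus G$, which is $\A^3$ by Theorem \ref{thm:quad}.

Assume from now on that $\mu=2$. Then $D^+=\psi^*H$ for a prime divisor $H$. As $H+G\sim_{\P^1}-K_Y$, it is a relative hyperplane section. Put
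\[
V=Y^\circ\setminus H,\qquad Z=G\cap V,\qquad R=T\cap V,\qquad\Omega=V\setminus Z .
\]
By \eqref{eq:U}, $U$ is the blow-up of $V$ along $R$, with the strict transform of $Z$ removed. The complement of $\Omega$ in $U$ is a smooth divisor, which is an $\A^1$-bundle over $R\setminus\Sing Z$. The Gysin sequence gives
\begin{equation}\label{eq:gysin}
H_{i+1}(\Omega)\cong H_i(R\setminus\Sing Z)\qquad(i\ge0)
\end{equation}
with any coefficients.

Write $Z=\{g=0\}$. If $d=5$, then $V=\A^1\times\A^2$ and $g$ has degree two on the fibers. If $d=6$, then $V$ is a family of quadrics in $\A^1\times\A^3$, and $g$ has degree one on the fibers. In both cases each $Z_t$ is an affine plane curve of degree at most two, possibly empty. A general $Z_t$ is $\Gm$ if $\Gamma$ is nodal, and $\A^1$ otherwise.

\begin{lem}\label{lem:Z}
The surface $Z$ is smooth, and one of the following holds.
\begin{enumerate}
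\item[\textup{(a)}] Every nonempty $Z_t$ is a reduced line or a parabola.
\item[\textup{(m)}] Every $Z_t$ is a hyperbola or a pair of crossing lines, and $Z$ can be defined in $\A^1\times\A^2$ by an equation of degree two in $x,y$. Any such equation becomes $xy-t$ or $xy-1$ after changes as in Proposition \ref{prop:quad}.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:gysin} and duality, $H^3_c(\Omega,\Lambda)=0$. Since $V$ and $\Omega$ are smooth and affine, their $H^i_c$ vanish for $i\le2$. Hence $H^1_c(Z,\Lambda)=H^2_c(Z,\Lambda)=0$ for every $\Lambda$. The fibers have no compact component, so $\mc R^0=0$ and Lemma \ref{lem:leray} applies to $Z$.

If a general fiber is $\A^1$, then $b=r=0$. Every nonempty fiber is then irreducible and reduced with $H^1_c=0$. This is (a), and $Z\to\A^1$ is smooth.

If a general fiber is $\Gm$, take $\Lambda=\F_2$. Then $b=r=1$, so $b_t=1$ for all $t$, and the fibers are as in (m). For $d=6$, no fiber being empty, the linear part of $g$ vanishes for no $t$. So $Z$ lies in a trivial $\A^2$-bundle in this case too.

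The quadratic part of the equation is nondegenerate for all $t$, so the equation takes the form $xy=c(t)$. Let $c$ have $j$ distinct zeros. As $H^2_c(Z,\Lambda)=0$, the connecting map
\[
\Lambda^j=H^2_c(\{x=0\},\Lambda)\to H^3_c(Z\setminus\{x=0\},\Lambda)=H^3_c(\Gm\times\A^1,\Lambda)=\Lambda
\]
is injective for every $\Lambda$. Its entries are the multiplicities of the zeros of $c$. Hence $\deg c\le1$.
\end{proof}

\begin{lem}\label{lem:R}
Either $Z\cong\A^2$ and $R\cong\A^1$, or $Z=\{xy=1\}$ and $x\colon R\to\Gm$ is an isomorphism. In case \textup{(a)} no fiber of $Z$ is empty. Moreover, $V$ is acyclic.
\end{lem}

\begin{proof}
The map $U\to V$ is transversal to $Z$, so it induces a map of Gysin sequences, as in \cite[\S3]{KZ}. The isomorphism $H_1(R,\Z)\to H_2(\Omega,\Z)$ therefore factors through $H_1(Z,\Z)$. So $H_1(R,\Z)\to H_1(Z,\Z)$ is split injective.

In case (a), $Z$ is an $\A^1$-bundle over $\A^1\setminus\Sigma$ for a finite set $\Sigma$. Thus $b_1(R)\le\sharp\Sigma$. Every point of $T$ over $\Sigma\cup\{\infty\}$ is a puncture of $R$. Hence $R$ is rational, and its punctures consist of exactly one point over each point of $\Sigma\cup\{\infty\}$.

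Suppose $\Sigma\neq\emptyset$. A loop around a puncture is primitive in $H_1(R,\Z)$, and its image is divisible by $m>1$. This contradicts the splitting. So $\Sigma=\emptyset$, $Z\cong\A^2$ and $R\cong\A^1$.

If $Z=\{xy=t\}\cong\A^2$, then $b_1(R)=0$ and $R\cong\A^1$. If $Z=\{xy=1\}$, then $x$ is nonconstant on $R$, because $m>1$. So $R\cong\Gm$, and the splitting shows that $x|_R$ has degree one.

In all cases $H_*(R,\Z)\cong H_*(Z,\Z)$. The five lemma gives $H_*(U,\Z)\cong H_*(V,\Z)$.
\end{proof}

\begin{prop}\label{prop:sing}
If $d\in\{5,6\}$ and $\Gamma$ is singular, then $U\cong\A^3$.
\end{prop}

\begin{proof}
We may assume $\mu=2$. We claim that $V\cong\A^3$, and that either $g$ is a coordinate of $V$, or $V=\Spec\C[t,x,y]$ and $g=xy-1$. For $d=6$, Lemma \ref{lem:R} allows us to apply Proposition \ref{prop:quad} to $V$.

Suppose that $d=5$, or that $V$ has the form (A). Then $V=\Spec\C[t,x,y]$, and $g$ has degree at most two in $x,y$. In case (m), the claim is Lemma \ref{lem:Z}. In case (a), $g$ is a coordinate of the fiber over every point of $\Spec\C[t]$. Such a polynomial in two variables over a Noetherian $\Q$-algebra is a coordinate \cite{BD}, and the claim follows.

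Suppose that $V$ has the form (B). The linear part of $g$ vanishes for no $t$. With respect to the dual quadratic form, it is isotropic for all $t$ in case (a), and for no $t$ in case (m). So we can choose coordinates over $\C[t]$ with $V=\{t=xy+z^2\}=\Spec\C[x,y,z]$ and
\[
g=x-c(t)\ \text{ in case (a)},\qquad g=z-c(t)\ \text{ in case (m)}.
\]
In case (a), the fibers $\{c(t)y+z^2=t\}$ are integral, so $c$ has no zero. In case (m), Lemma \ref{lem:Z} gives $\deg(t-c^2)\le1$. In both cases $c$ is constant, which proves the claim.

If $g$ is a coordinate, then $R$ is a closed affine line in the plane $Z$. By the Abhyankar--Moh--Suzuki theorem \cite{AM,Suz}, there are coordinates $g,u,v$ on $V$ with $R=\{g=u=0\}$. Then $U=\{gw=u\}\subset V\times\A^1_w$, which is $\A^3$.

If $g=xy-1$, then $R=\{g=0,\ t=\rho(x,y)\}$ for a polynomial $\rho$, by Lemma \ref{lem:R}. So $U=\{gw=t-\rho(x,y)\}\cong\A^3$.
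\end{proof}

\section{The case of smooth $\Gamma$}\label{sec:smooth}

Let $d\in\{5,6\}$, and assume that $\Gamma$ is smooth. Apply Lemma \ref{lem:leray} to $h\colon D_h^\circ\to\A^1$, with $b=2$. The numbers $b_t$ do not depend on $\Lambda$, so neither does $r$.

\subsection{The elliptic surface}

\begin{lem}\label{lem:weier}
All fibers of $h$ are integral, and one of the following holds.
\begin{enumerate}
\item[\textup{(I)}] $r=2$ and $D_h^\circ\cong\Gamma\times\A^1$ over $\A^1$.
\item[\textup{(II)}] $r=0$ and, after an affine change of $t$, $D_h^\circ$ is the Weierstrass model
\[
y^2=x^3+ax+t^k,\qquad a\in\C,\quad\gcd(k,6)=1,\quad a=0\text{ if }k>1 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $r>0$. By Lemmas \ref{lem:leray} and \ref{lem:sub}, at most one fiber is singular. A smooth genus one family over $\Gm$ has constant period, so the monodromy group is a finite cyclic subgroup of $SL_2(\Z)$. It has nonzero rational coinvariants, so it is trivial. Thus $r=2$ and all fibers are smooth.

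If $r=0$, all fibers are integral by Lemma \ref{lem:leray} (2). By part (1), the singular ones are a single cuspidal fiber or two nodal fibers.

We show that $h$ has a section in its smooth locus. This locus is a torsor under $J=\Pic^0_{D_h^\circ/\A^1}$, and its class in $H^1_{\text{\'et}}(\A^1,J)$ is killed by $d$. Multiplication by a prime $\ell$ on $J$ is surjective, with kernel $\mc R^1=R^1h_*\F_\ell$. So it suffices to see that $H^1(\A^1,\mc R^1)=0$.

If $r=2$, the sheaf is constant. If $r=0$, it has Euler characteristic zero and $H^2=0$. It also has $H^0=0$: there are no sections with finite support, and the monodromy invariants are dual to the coinvariants. In both cases $H^1=0$.

Thus $D_h^\circ$ is a Weierstrass model $y^2=x^3+\alpha(t)x+\beta(t)$. Put $\delta=4\alpha^3+27\beta^2$. We use that every morphism from $\Gm$ to a curve of genus one is constant. If $r=2$, then $\delta$ is constant, hence so are $\alpha$ and $\beta$. This is (I).

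Suppose there is one cuspidal fiber, say $\delta=ct^j$. After extracting a sixth root of $t$, the same fact gives $\alpha=\alpha_0t^{j/3}$ and $\beta=\beta_0t^{j/2}$ with constants $\alpha_0,\beta_0$. Since $r=0$ for every $\F_\ell$, the generic fiber has no rational torsion point of prime order. If $\alpha_0\ne0$, then $x^3+\alpha x+\beta$ has a root in $\C[t]$, which gives a $2$-torsion point. So $\alpha=0$, and we may take $\beta=t^k$. There is a $2$-torsion point if $3\mid k$, and a $3$-torsion point if $2\mid k$. This gives (II).

Suppose there are two nodal fibers, with primitive vanishing cycles $v_1,v_2$, and let $j_1,j_2$ be the orders of $\delta$ there. The coinvariants $H_1(\Gamma,\Z)/\langle j_1v_1,j_2v_2\rangle$ vanish modulo every prime. So $j_1=j_2=1$ and $v_1\cdot v_2=\pm1$. Then $\deg\delta=2$, and the monodromy at infinity has trace one, hence finite order. So $\alpha^3/\delta$ is finite at infinity. Therefore $\alpha$ is constant and $\deg\beta=1$, which is (II) with $k=1$.
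\end{proof}

Let $\sigma$ be the closure of a constant section in case (I), and of the zero section in case (II). Apply Lemma \ref{lem:link} to $\sigma$, and let $D^+\subset X^+$ and $D_Y\subset Y$ be the strict transforms of $D_h$. For $d=6$, let $\Delta(t)$ be the discriminant of $Y^\circ$.

\begin{lem}\label{lem:T}
We have $D_h^\circ\cong D_Y^\circ$ and $D_Y\sim_{\P^1}-K_Y$. The curve $T^\circ$ lies in the smooth locus of the surface $D_Y^\circ$, and $G$ cuts out $T^\circ+\sigma^\circ$ on this surface. Moreover
\[
b_1(T^\circ)=r\ \ (d=5),\qquad b_1(T^\circ)+\deg\Delta-1=r\ \text{ and }\ \deg\Delta\geq1\ \ (d=6).
\]
\end{lem}

\begin{proof}
The strict transform of $D_h$ in $\wt X$ is relatively anticanonical, and it is isomorphic to $D_h$ over $\A^1$. Its fibers there are integral of arithmetic genus one. So over $\A^1$ it contains no flopping curve, and having degree zero on these curves, it is disjoint from them.

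For the same reason, $D^+=\psi^*D_Y-E_\psi$ contains no fiber of $E_\psi\to T$ over $\A^1$. Hence $D_Y$ is smooth along $T^\circ$, and $(D^+)^\circ\cong D_Y^\circ$. The formula for $G$ follows from Lemma \ref{lem:link} (3).

We have $\eu(D_h^\circ)=\sum(2-b_t)=2-r$. So $\eu(X^\circ)=3-r$ and $\eu(\wt X^\circ)=4-r$. The flop preserves this number \cite{Kol}, so
\[
4-r=\eu(Y^\circ)+1-b_1(T^\circ).
\]
Here $\eu(Y^\circ)=3$ for $d=5$, and $\eu(Y^\circ)=4-\deg\Delta$ for $d=6$. Finally, $\Delta$ is nonconstant because monodromy exchanges the two rulings.
\end{proof}

\subsection{Affine lines on the elliptic surface}

In case (II), Lemma \ref{lem:T} shows that $T^\circ\cong\A^1$. There are very few such curves.

\begin{lem}\label{lem:line}
In case \textup{(II)} we have $d=6$ and $k=1$, and $T^\circ=\{y=c_1x+c_0\}$ for some $c_0,c_1\in\C$.
\end{lem}

\begin{proof}
Let $s$ be a coordinate on $T^\circ$. For a rational function on $T^\circ$, let $\deg$ denote its pole order at $s=\infty$, with $\deg0=-\infty$. Thus $\deg t=m\in\{3,5\}$.

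The ring $\C[x,y,t]/(y^2-x^3-ax-t^k)$ is factorial. It is a polynomial ring if $k=1$, and otherwise the exponents $2,3,k$ are pairwise coprime. Hence $T^\circ-m\sigma^\circ$ is the divisor of a function
\[
g=\sum_{i\in\{0,2,\dots,m\}}g_i(t)e_i,\qquad(e_0,e_2,e_3,e_4,e_5)=(1,x,y,x^2,xy),
\]
with $g_i\in\C[t]$ and $g_m\ne0$. The degree $N$ of $g_m$ in $t$ equals the intersection number $T^\circ\cdot\sigma^\circ$.

Put $\vartheta=2y\partial_x+(3x^2+a)\partial_y$. The form $dx\wedge dt/2y$ generates the canonical sheaf of $D_h^\circ$. So the residue $dt/\vartheta(g)$ of $dx\wedge dt/(2yg)$ is a regular form on $T^\circ$ with exactly $mN$ zeros. Therefore
\begin{equation}\label{eq:res}
\deg\vartheta(g)=m-1-mN .
\end{equation}

Suppose $3\deg x>km$. Then $\deg x=2e$ and $\deg y=3e$ for an integer $e\geq1$.

We first show that $m\nmid e$. Over the field of Puiseux series in $1/t$, rescale $(x,y)$ by $(t^{k/3},t^{k/2})$. The resulting elliptic curve has good reduction. The $m$ conjugate points given by $T^\circ$ lie in its formal group, with parameters $-t^{k/6}x/y$. If $m\mid e$, these parameters have the same leading term, so the sum of the points is nonzero. This contradicts $T^\circ\sim m\sigma^\circ$.

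Now $\deg(g_ie_i)\equiv ie\pmod m$, and these residues are distinct except for $i=0$ and $i=m$. Since $g=0$ on $T^\circ$, the largest degree is attained by these two terms and by no others. Also $\vartheta(e_i)=(i+o(1))e_iy/x$ as $s\to\infty$. Hence $\deg\vartheta(g)=mN+me+e$, contrary to \eqref{eq:res}.

So $3\deg x\le km$. Since $km$ is odd, $y^2=x^3+ax+t^k$ cannot have degree $km$. This forces $3\deg x=km$ and $2\deg y<km$. As $3\nmid k$, we get $m=3$, that is, $d=6$, and $\deg x=k$.

The degrees of $g_2x$ and $g_0$ differ modulo $3$, so both are at most $\deg(g_3y)$. It follows that
\[
\deg(g_2y)\le3N+2\deg y-k<3N+2k .
\]
Hence $\vartheta(g)=g_3(3x^2+a)+2g_2y$ has degree $3N+2k$. By \eqref{eq:res}, $N=0$ and $k=1$. Then $\deg y\le1$, so $g_2$ and $g_0$ are constants.
\end{proof}

\subsection{Coordinates on $U$}

Below, $W$ denotes a polynomial
\[
W=y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6,\qquad a_i\in\C .
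\]

\begin{lem}\label{lem:normal}
For suitable choices of $\sigma$, of $t$ and of coordinates, the following holds.
\begin{enumerate}
\item[\textup{(1)}] If $d=5$, then $Y^\circ=\A^1\times\P^2$. In the affine coordinates $(1:x:y)$, we have $D_Y=\{W=0\}$ and $G=\{t=xy\}$.
\item[\textup{(2)}] If $d=6$, then $Y^\circ\subset\A^1\times\P^3$. In the coordinates $(1:x:y:x^2-u)$, it is given by $t=W+xu$, and $D_Y=\{u=0\}$ and $G=\{y=0\}$.
\end{enumerate}
In both cases $\sigma^\circ\subset D_Y^\circ$ lies in the relative hyperplane section $L\subset Y^\circ$ at infinity. The divisor $L$ is prime and does not contain $T^\circ$.
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:line} we are in case (I). Write $\sigma^\circ=\{e\}\times\A^1$. The projection $T\to\Gamma$ is nonconstant since $m>1$, and $b_1(T^\circ)=2$. So $T$ has genus one, with a single point over $\infty$, and $T\to\Gamma$ is an \'etale Galois covering.

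If $\gamma$ is a nontrivial deck transformation, then $t-t\circ\gamma$ has two distinct poles, and so it has a zero. This zero gives two points of $T^\circ$ with the same image in $\Gamma\times\A^1$, which is impossible. Hence $T^\circ$ is the graph of a function $\tau$ on $\Gamma$ with a single pole $o$, of order five.

Let $\mc L$ be the divisor class $-K_S|_\Gamma$. It does not depend on $t$, since $\Pic(\Gamma\times\A^1)=\Pic\Gamma$. For general $t$, the five conic pencils of $S$ cut out on $\Gamma$ the classes $e+P_i$, where $T_t=\{P_1,\dots,P_5\}$. So replacing $e$ by $e'$ translates $T$ by $e-e'$, and the class $c=e+o$ does not depend on $e$. The five conic classes add up to $-2K_S$, so $5c\sim2\mc L$.

Choose $e\sim\mc L-2c$. Then $2e\sim c$, so $o=e$ and $\mc L\sim5o$. The lines of $\P^2$ cut out $\mc L-2e\sim3o$. Thus $D_Y$ has a constant Weierstrass equation $W=0$. After affine changes of $x$, $y$ and $t$, we may assume $\tau=xy$. Both $G$ and the conic bundle $\{t=xy\}$ cut out $T^\circ+\sigma^\circ$, so they coincide.

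(2) Here the fibers of $D_Y^\circ$ are linearly normal quartic curves in $\P^3$. So $Y^\circ=\{\lambda_1Q_1+\lambda_2Q_2=0\}$, where $Q_1,Q_2$ is a basis of the quadrics containing $D_Y^\circ$, and $\lambda_1,\lambda_2\in\C[t]$ are coprime.

In case (I) we have $b_1(T^\circ)\ge2$, because $T$ dominates $\Gamma$. So $\deg\Delta=1$ by Lemma \ref{lem:T}. We may take the embedding and the $Q_i$ to be constant. Then $\Delta$ is a product of four pairwise non-proportional linear forms in $\lambda_1,\lambda_2$, so its degree is $0$ or at least $3$. This case is therefore impossible.

In case (II) we again have $\deg\Delta=1$, and $k=1$ by Lemma \ref{lem:line}. The embedding is given by $|4\sigma|$, that is, by $(X_0:X_1:X_2:X_3)=(1:x:y:x^2)$. Take
\[
Q_1=X_1^2-X_0X_3,\qquad Q_2=X_2^2-X_1X_3-aX_0X_1-tX_0^2 .
\]
Up to a constant, $\Delta=\lambda_2(t\lambda_2^3-a\lambda_1\lambda_2^2-\lambda_1^3)$. The second factor has degree $\max(3\deg\lambda_2+1,\,3\deg\lambda_1)$ in $t$. So both $\lambda_i$ are constant, and we may assume $\lambda_2=1$.

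With $u=x^2-X_3/X_0$, the equation of $Y^\circ$ becomes $t=y^2-x^3-ax+(x+\lambda_1)u$, and $D_Y=\{u=0\}$. By Lemmas \ref{lem:T} and \ref{lem:line}, $G=\{y=c_1x+c_0\}$. Take $x+\lambda_1$ and $y-c_1x-c_0$ as the new $x$ and $y$. This gives (2).

The last assertions are now clear; in (2), $L$ is the product of $\A^1$ and a smooth conic.
\end{proof}

\begin{prop}\label{prop:smooth}
If $d\in\{5,6\}$ and $\Gamma$ is smooth, then $U\cong\A^3$.
\end{prop}

\begin{proof}
The varieties $U$ and $U^+=(X^+)^\circ\setminus(D^+\cup E^+)$ are isomorphic in codimension one. On $Y^\circ\setminus L$, the curve $T$ is the complete intersection of $G$ and $D_Y$. So the part of $U^+$ over $Y^\circ\setminus L$ is obtained by adjoining the unit
\[
p=(t-xy)/W\ \ (d=5),\qquad p=y/u\ \ (d=6).
\]
In both cases this part is $\Spec\C[x,y,p^{\pm1}]$. With $\theta=xy+pW$, we have $t=\theta$ if $d=5$, and $t=\theta/p$ if $d=6$. The only other prime divisor of $U^+$ is the strict transform of $L$. Hence
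\begin{equation}\label{eq:ring}
\mc O(U)=\C[x,y,p^{\pm1}]\cap\mc O_{Y,L}.
\end{equation}

Define $z$, $v$ and $w$ by
\[
x=\frac zp,\qquad y=\frac{z^2}p+v,\qquad v=\eta(z)+pw,\qquad\text{where }\eta(z)=a_2z-a_1z^2-z^3 .
\]
Then $\C[x,y,p^{\pm1}]=\C[z,w,p^{\pm1}]$, and direct substitution gives
\[
\theta=z\bigl(w+(2z+a_1)v+a_3z-a_4\bigr)+p(v^2+a_3v-a_6).
\]
If $d=5$, put $w'=w$. If $d=6$, define $w'$ by $w=pw'-(2z+a_1)\eta(z)-a_3z+a_4$, so that
\[
\theta/p=z\bigl(w'+(2z+a_1)w\bigr)+v^2+a_3v-a_6 .
\]
In both cases $t\in\C[p,z,w']$, and $t\equiv zw'+\rho(z)\pmod p$ for a polynomial $\rho$.

The birational map $\Spec\C[p,z,w']\dashrightarrow Y^\circ$ is given by $t$ together with
\[
(p:z:z^2+pv)\ \ (d=5),\qquad(p:z:z^2+pv:-v)\ \ (d=6).
\]
It is defined at the generic point of the plane $\{p=0\}$. The restrictions of $t$ and $z$ to this plane are algebraically independent, so the plane dominates $L$. Thus $\mc O_{Y,L}$ is the local ring of $\{p=0\}$. By \eqref{eq:ring}, $\mc O(U)=\C[p,z,w']$.
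\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (1). Assume (1). Lemma \ref{lem:basic} gives $C\cong\P^1$ and settles $d=9$. Theorem \ref{thm:quad} settles $d=8$. Otherwise $d\in\{5,6\}$ by Proposition \ref{prop:low}, and Propositions \ref{prop:sing} and \ref{prop:smooth} give $U\cong\A^3$.
\end{proof}

\section{Examples}\label{sec:ex}

Compatible compactifications of $\A^3$ of degrees $8$ and $9$ are given in \cite[\S1]{Nag19}. For completeness we describe smooth ones of degrees $5$ and $6$; compare \cite{DKP,DKN}.

\begin{ex}
The quintic del Pezzo $3$-fold $V_5$ has a normal hyperplane section $H$ with $V_5\setminus H\cong\A^3$ \cite{Fur00}. Blow up $V_5$ along a general hyperplane section of $H$, which is a smooth elliptic curve. The result is a del Pezzo fibration of degree $5$. The strict transform of $H$ is a fiber, and the complement of its union with the exceptional divisor is $\A^3$.
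\end{ex}

\begin{ex}
Let $Y\to\P^1$ be the blow-up of a smooth quadric $3$-fold along a smooth conic $\gamma$, with exceptional divisor $G\cong\gamma\times\P^1$. If $Y_\infty$ is a singular fiber, then $Y^\circ\setminus G\cong\A^3$ \cite[\S1]{Nag19}.

Let $T\subset G$ be the graph of a map $\gamma\to\P^1$ of degree three, and let $\psi$ be the blow-up of $Y$ along $T$. The strict transform $\wt G$ has degree $-1$ on its own fibers over $\P^1$. The divisor $\psi^*G+2\wt G$ is relatively nef and trivial on these fibers. So they span a $K$-negative extremal ray. Its contraction maps $\wt G$ onto a section of a del Pezzo fibration $X$ of degree $6$. If $D_h$ is the image of $E_\psi$, then $X^\circ\setminus D_h\cong Y^\circ\setminus G\cong\A^3$.
\end{ex}

The last example shows that Theorem \ref{thm:main} fails as soon as factorial terminal singularities are allowed.

\begin{ex}\label{ex:KR}
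Glue the two families of sextics in $\P(1,1,2,3)$
\[
z^2+y^3+xw^5+tx^6=0,\qquad z^2+y^3+sx'w^5+s^5x'^6=0
\]
by $s=1/t$ and $x=sx'$. We obtain a projective $3$-fold $X$ over $\P^1$ with integral fibers, whose general fiber is a del Pezzo surface of degree one. It has exactly two singular points,
\[
\{s=y=z=x'=0\}\quad\text{and}\quad\{s=y=z=w=0\}.
\]
They are of types $cA_1$ and $cE_8$, hence terminal.

Let $D_h=\{w=0\}$ and $D_f=\{s=0\}$. The complement of their union is the Koras--Russell threefold $\{x+x^6t+z^2+y^3=0\}$, which is contractible and is not isomorphic to $\A^3$ \cite{KML}. Its class group is trivial, and $D_h$ and $D_f$ are prime Cartier divisors. So $X$ is factorial of Picard number two, and $-K_X\sim_{\P^1}D_h$ is relatively ample.
\end{ex}

\end{document}
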